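\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}

\title[The Plateau problem near minimizing cones]{Uniqueness and non-uniqueness in the Plateau problem near minimizing cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study minimal hypersurfaces in the unit ball whose boundary is close to the link of a minimizing cone. For quadratic cones we prove uniqueness for all small Lipschitz perturbations of the link. For general cones we show that uniqueness is false. In every sufficiently large dimension there is a strictly stable, strictly minimizing hypercone with an isolated singularity, such that arbitrarily small analytic perturbations of its link bound two different area minimizers.
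\end{abstract}

\maketitle

\section{Introduction}

A given boundary may span several hypersurfaces of least area, although this does not happen for generic boundaries, see Morgan~\cite{Mo} and Caldini--Marchese--Merlo--Steinbr\"uchel~\cite{CMMS}. Near a smooth strictly stable minimal hypersurface, the implicit function theorem gives local uniqueness for all nearby boundaries. The subject of this paper is whether this remains true in the presence of a singularity.

Let $\C\subset\R^{n+1}$ be a minimizing hypercone with smooth link $\Sigma=\C\cap\partial B_1$, and write $\Sigma_g$ for the spherical graph of a function $g$ over $\Sigma$. By the work of Hardt--Simon~\cite{HS85}, the only minimizer with boundary $\Sigma$ is $\C\cap B_1$. Nandakumaran--Sz\'ekelyhidi~\cite{NS} showed that if $\C$ is a quadratic cone and $\|g\|_{C^{2,\alpha}}$ is small, then $\Sigma_g$ also bounds only one minimal hypersurface. They left open whether the same holds for other minimizing cones, a question for which they refer to Wang~\cite[P4.1]{Wa}.

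Our first result replaces the $C^{2,\alpha}$ norm in their theorem by the scale invariant Lipschitz norm. It also requires no density condition along the boundary.

\begin{theorem}\label{thm:A}
Let $\C=C(S^p\times S^q)$ be a minimizing quadratic cone. There is an $\epsilon>0$ such that if $\|g\|_{C^{0,1}}<\epsilon$, then $\Sigma_g$ bounds exactly one area minimizing hypersurface $M_g$. Moreover, every stationary integral $n$-varifold $V$ in $B_1$ with $\overline{\spt V}\cap\partial B_1\subset\Sigma_g$ is an integer multiple of $M_g$.
\end{theorem}

Our main result answers the question for general cones in the negative. Uniqueness fails even among area minimizers, and even if the cone satisfies both of the usual nondegeneracy conditions.

\begin{theorem}\label{thm:B}
For every sufficiently large $n$ there is a strictly stable, strictly minimizing cone $\C\subset\R^{n+1}$, with smooth link $\Sigma\cong S^1\times S^1\times S^{n-3}$, for which the following holds. There are analytic functions $\phi_1>0$ and $\phi_2$ on $\Sigma$, and a constant $K$, such that for every small $s>0$ we can find $t\in[-Ks,Ks]$ for which the graph of $s\phi_2+t\phi_1$ bounds at least two area minimizing hypersurfaces.

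More generally, for every small $s>0$ there is a $\delta>0$ such that whenever $\|h\|_{C^{0,1}}<\delta$, the same is true of the graph of $s\phi_2+t\phi_1+h$ for some $t\in[-Ks,Ks]$.
\end{theorem}

The second statement shows that the failure is not caused by a symmetry of the boundary. Every line in an open family of parallel lines contains a boundary with two minimizers.

For Theorem~\ref{thm:A} we follow the strategy of \cite{NS}, which is to produce a Jacobi field with impossible decay and then to use the minimizers as barriers. Allard's boundary regularity theorem is not available for Lipschitz boundaries. Instead we blow up at the maximum of a weighted distance between two solutions, with a weight that accounts for both the boundary and the singularity.

The cone in Theorem~\ref{thm:B} is invariant under $O(1)\times O(2)\times O(n-2)$, and is modeled on Angenent's shrinking torus~\cite{An}. Heuristically, an $O(n-2)$-invariant minimal hypersurface in $\R^3\times\R^{n-2}$ resembles the track of a mean curvature flow in $\R^3$, and $\phi_2$ makes the torus collapse early. As $t$ increases, the hypersurface should then change topology in a region where the symmetry forbids singularities, so it has to jump. The proof does not use the flow. We show that uniqueness would give a foliation by invariant minimizers, and we examine the leaf through the origin.
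\begin{itemize}
\item This leaf cannot meet the subspace $\{0\}\times\R^{n-2}$ away from the origin.
\item As a result, near the origin it passes the inner rim of $\C$ on a definite side.
\item By the choice of $\phi_2$, near $\partial B_1$ it passes the inner rim on the other side. A nodal domain argument in the spirit of Rad\'o shows that this is impossible.
\end{itemize}

Minimal hypersurfaces $S^1\times S^k\times S^l$ in spheres are already known, from work of Carlotto--Schulz~\cite{CS}, Firester--Tsiamis and Lai--Wei~\cite{LW}; see the account in \cite{Zh}. Zhang~\cite[Theorem 1.2]{Zh} proved that the cones over the Lai--Wei examples with these topologies are minimizing in high dimensions, using Lawlor's criterion~\cite{La} as in Cui~\cite{Cui}. We need an innermost cone of this type, and we need it to be strictly minimizing, so Section~\ref{sec:cone} contains a self-contained construction. We do not obtain an explicit dimension, and we do not decide whether uniqueness holds near the non-quadratic isoparametric cones.

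\section{Notation and Preliminaries}

\subsection{Maximum principles and boundary regularity}
We use the basic theory of minimizing currents from \cite{Si83}. In particular the singular set of a minimizing boundary in $\R^{n+1}$ has dimension at most $n-7$. We also need the following results.
\begin{itemize}
\item (Simon~\cite{Si87}) If two nested open sets have connected minimizing boundaries, then these boundaries are equal or disjoint.
\item (Solomon--White~\cite{SW}) If the support of a stationary $n$-varifold touches a smooth minimal hypersurface from one side, then it contains that hypersurface near the contact point.
\item (Ilmanen~\cite{Il}) If the supports of two stationary integral $n$-varifolds meet in an $\mathcal H^{n-2}$-null set, then they are disjoint.
\item (Hardt--Simon~\cite{HS79}) If the boundary of a minimizing $n$-current in $\R^{n+1}$ is a smooth submanifold with multiplicity one, then near each boundary point the support is a $C^1$ hypersurface, with or without boundary.
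\end{itemize}

\subsection{Solutions of the Plateau problem}
Let $\C=\partial E$ be a minimizing cone with smooth link $\Sigma$, where $E$ is open with outward normal $\nu$. Set $\C_1=\C\cap B_1$. For a Lipschitz function $g$ with small supremum, let
\[ \Sigma_g=\{\cos g(\omega)\,\omega+\sin g(\omega)\,\nu(\omega):\omega\in\Sigma\}. \]
This bounds a domain $\Omega_g\subset\partial B_1$ which increases with $g$, and $\Omega_0=E\cap\partial B_1$.

By the convex hull property and the decomposition theorem, the minimizing integral currents with boundary $\Sigma_g$ are the currents $T=\partial[U]-[\Omega_g]$, where $U\subset B_1$ has least perimeter in $B_1$ among sets with trace $\Omega_g$. We take $U$ to be open with $M:=\partial U\cap B_1=\spt T\cap B_1$. Then $\overline M=M\cup\Sigma_g$ and $\overline U\cap\partial B_1=\overline{\Omega_g}$. We call either $U$ or $M$ a \emph{solution for $g$}. The only solution for $g=0$ is $\C_1$, by \cite{HS85}. The following facts are standard.

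\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The regular part of a solution $M$ is connected.
\item Let $U\ne U'$ be solutions for $g\le g'$. Then $M\cap M'=\emptyset$, and one of $U,U'$ contains the other.
\item Let $U_i$ be solutions for $g_i$, where $g_i\to g$ in $C^{0,1}$. Then a subsequence converges in $L^1$ to a solution $U$ for $g$. In addition $\overline{M_i}\to\overline M$ as varifolds, in the Hausdorff sense, and smoothly near regular points of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each component of the regular part defines a minimizing current with no boundary in $B_1$. By the constancy theorem its boundary is $k\Sigma_g$ for an integer $k$, which is nonzero by minimality. The coarea formula shows that its mass is at least $|k|\mathcal H^n(M)$, so there is only one component.

For (2), the perimeters of $U\cap U'$ and $U\cup U'$ add up to at most those of $U$ and $U'$. So $U\cap U'$ is a solution for $g$. Its boundary meets $M$ or $M'$, so by Simon's maximum principle it equals $U$ or $U'$. The same principle then gives $M\cap M'=\emptyset$.

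Part (3) follows from the compactness theorem \cite[Theorem 34.5]{Si83}, the monotonicity formula and Allard's theorem~\cite{Al72}.
\end{proof}

\subsection{Jacobi fields on $\C$}
Set $\kappa=\frac{n-2}{2}$, and let $\mu_1<\mu_2\le\dots$ be the eigenvalues of $-(\Delta_\Sigma+|A_\Sigma|^2)$. The cone is \emph{strictly stable} if $\mu_1>-\kappa^2$. In this case the $j$-th Fourier coefficient of a Jacobi field on $\C$ has the form
\begin{equation}\label{eq:modes}
c_j^+r^{\gamma_j^+}+c_j^-r^{\gamma_j^-},\qquad \gamma_j^\pm=-\kappa\pm\sqrt{\kappa^2+\mu_j},
\end{equation}
where $r$ is the distance from the origin, and $\gamma_j^-<-\kappa<\gamma_j^+$. The cone is \emph{strictly minimizing} if there is a $c>0$ such that $\mathbf M(T)\ge\mathbf M(\C_1)+c\rho^n$ whenever $0<\rho<1$ and $T$ is a compactly supported integral current with $\partial T=\partial[\C_1]$ and $\spt T\cap B_\rho=\emptyset$.

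\subsection{Quadratic cones}
Suppose now that $\C$ is a minimizing quadratic cone. It is strictly stable and strictly minimizing, see \cite{HS85,SS}. The Hardt--Simon foliation of $\R^{n+1}$ consists of $S_0=\C$ and the smooth minimizing hypersurfaces $S_{\pm\lambda}=\lambda S_\pm$ for $\lambda>0$. They are radial graphs with the symmetries of $\C$. Writing $\gamma=\gamma_1^+\in(-\kappa,0)$, near infinity $S_\lambda$ is the graph over $\C$ of
\begin{equation}\label{eq:leaf}
\operatorname{sign}(\lambda)|\lambda|^{1-\gamma}r^\gamma(1+o(1)),
\end{equation}
and this expansion can be differentiated. The next lemma is essentially contained in \cite[Section 2]{NS}.

\begin{lemma}\label{lem:liouville}
A Jacobi field $w$ vanishes in each of the following cases.
\begin{enumerate}
\item $w$ is defined on $\C_1\setminus\{0\}$, and $|w|\le Cr^{-\kappa}(1-r)^{1/2}$.
\item $w$ is defined on $S_\lambda\setminus\{0\}$ for some $\lambda\in\R$, and $|w|\le Cr^{-\kappa}$.
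\end{enumerate}
\end{lemma}
\begin{proof}
On the cone we use \eqref{eq:modes}. Letting $r\to0$ gives $c_j^-=0$, and then letting $r\to1$, respectively $r\to\infty$, gives $c_j^+=0$. For $\lambda\neq0$, dilations generate a positive Jacobi field $w_0\ge cr^\gamma$ on $S_\lambda$. The quotient $w/w_0$ tends to zero at infinity, so it vanishes by the maximum principle.
\end{proof}

We will use the regularity theorem of Edelen--Spolaor in the following form.

\begin{theorem}[{\cite[Theorem 3.1]{ES}}]\label{thm:ES}
Let $M_i$ be stationary integral varifolds in $B_1$ converging to $\C_1$ with multiplicity one. Then for large $i$ there are $a_i\to0$, $\lambda_i\to0$ and rotations $Q_i\to\mathrm{Id}$, such that in $B_{1/2}$ the support of $M_i$ is the graph of a function $u_i$ over $a_i+Q_iS_{\lambda_i}$, and
\[ \sup_{r\le1/2}\ \sup_{B_r(a_i)}\big(r^{-1}|u_i|+|\nabla u_i|\big)\to0. \]
\end{theorem}

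In particular if $r_i\to0$ and $\lambda_i/r_i\to\lambda$, then $(M_i-a_i)/r_i\to S_\lambda$ with multiplicity one.

\section{Proof of Theorem \ref{thm:A}}

In this section $\C$ is a minimizing quadratic cone. We first treat minimizers.

\begin{prop}\label{prop:unique}
There is an $\epsilon_0>0$ such that if $\|g\|_{C^{0,1}}<\epsilon_0$, then there is only one solution for $g$.
\end{prop}

The next lemma takes the place of boundary regularity.

\begin{lemma}\label{lem:boundary}
Let $M_i$ be solutions for $g_i$, where $\|g_i\|_{C^{0,1}}\to0$. Let $c_i\in\Sigma_{g_i}$ and $r_i\to0$. Along a subsequence, $(\Sigma_{g_i}-c_i)/r_i$ converges to an $(n-1)$-plane $\Pi$, and $(M_i-c_i)/r_i$ converges to a half-hyperplane with edge $\Pi$. The convergence holds locally in the Hausdorff sense, and smoothly with multiplicity one away from $\Pi$.
\end{lemma}
\begin{proof}
The boundaries converge to a plane because the Lipschitz constants tend to zero. Comparing $U_i$ with $U_i\setminus B_r(c_i)$ gives $\mathcal H^n(M_i\cap B_r(c_i))\le Cr^n$. So a subsequence of the rescaled currents converges to a minimizing current $T$ with boundary $\Pi$ and mass at most $Cr^n$ in $B_r$. We have $T=\partial[U]-[\Omega]$, where $U$ lies in a half-space and $\Omega$ is one half of its bounding hyperplane. Thus $T$ has multiplicity one.

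Since $\Pi$ is a cone, the monotonicity formula holds at the origin. The tangent cones of $T$ at zero and at infinity have the properties just listed for $T$. By the Hardt--Simon boundary regularity theorem each is supported on a half-hyperplane or a hyperplane. The latter is impossible, since the multiplicities on the two sides of $\Pi$ would differ by one. So the density ratios of $T$ are identically $1/2$. Therefore $T$ is a cone, and hence a half-hyperplane. The rest follows from the monotonicity formula and Allard's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Suppose that $M_i\ne M_i'$ are solutions for $g_i$, with $\|g_i\|_{C^{0,1}}\to0$. Both sequences converge to $\C_1$. Let $a_i,\lambda_i$ and $a_i',\lambda_i'$ be given by Theorem~\ref{thm:ES}. For $x\in M_i$ define
\begin{gather*}
w_i(x)=\dist(x,\overline{M_i'}),\qquad d_i(x)=\dist(x,\Sigma_{g_i}),\\
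\rho_i(x)=|x-a_i|+|\lambda_i|+|\lambda_i'|+|a_i-a_i'|,\qquad \psi_i=\rho_i^{-\kappa}d_i^{1/2}.
\end{gather*}
We have $0<w_i\le d_i$, so the continuous function $w_i/\psi_i$ tends to zero at $\Sigma_{g_i}$. It attains a positive maximum at some $x_i\in M_i$, and then
\begin{equation}\label{eq:max}
\frac{w_i(x)}{w_i(x_i)}\le\frac{\psi_i(x)}{\psi_i(x_i)}\qquad\text{on }M_i.
\end{equation}

In each of the three cases below we choose centers $c_i$ and scales $r_i$, and apply the map $x\mapsto(x-c_i)/r_i$. Along a subsequence $M_i$, $M_i'$, $x_i$ and $\psi_i/\psi_i(x_i)$ will converge to limits $N$, $N'$, $x_\infty$ and $\psi$. The ratios $w_i(x_i)/r_i$ are then bounded, so \eqref{eq:max} gives
\begin{equation}\label{eq:dist}
\dist(\cdot,N')\le C\psi\qquad\text{on }N.
\end{equation}
Suppose in addition that $N=N'$ and that $x_\infty$ is an interior regular point. Over compact subsets of the regular part of $N$, both rescaled hypersurfaces are small graphs. The difference of the graphing functions has absolute value $(1+o(1))w_i/r_i$. It solves a linear elliptic equation whose coefficients converge to those of the Jacobi operator. Dividing by $w_i(x_i)/r_i$, and using \eqref{eq:max} and elliptic estimates, we obtain a Jacobi field $w$ on the regular part of $N$ with
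\begin{equation}\label{eq:w}
|w|\le\psi,\qquad |w(x_\infty)|=1.
\end{equation}

\emph{Case 1: $\rho_i(x_i)$ and $d_i(x_i)$ are bounded away from zero.} Take $c_i=0$ and $r_i=1$. Then $N=N'=\C_1$, and $\psi$ is a multiple of $r^{-\kappa}(1-r)^{1/2}$. So \eqref{eq:w} contradicts Lemma~\ref{lem:liouville}.

\emph{Case 2: $d_i(x_i)\to0$.} Take $r_i=d_i(x_i)$, and let $c_i$ be a point of $\Sigma_{g_i}$ nearest to $x_i$. By Lemma~\ref{lem:boundary}, $N$ and $N'$ are half-hyperplanes with the same edge $\Pi$, and $\psi=\dist(\cdot,\Pi)^{1/2}$. Distinct half-hyperplanes separate linearly, so \eqref{eq:dist} forces $N=N'$. Now $w$ is harmonic, vanishes on $\Pi$, and grows sublinearly. By reflection and Liouville's theorem $w=0$, contradicting \eqref{eq:w}.

\emph{Case 3: $\rho_i(x_i)\to0$.} Take $c_i=a_i$ and $r_i=\rho_i(x_i)$. By Theorem~\ref{thm:ES} we have $N=S_\lambda$ and $N'=b+S_{\lambda'}$, where
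\[ \psi=(r+\sigma)^{-\kappa},\qquad \sigma=|\lambda|+|\lambda'|+|b|,\qquad |x_\infty|+\sigma=1. \]
Going to infinity in \eqref{eq:dist}, we first find that $b\cdot\nu=0$ on $\Sigma$, so $b=0$. Since $\gamma>-\kappa$, \eqref{eq:leaf} then gives $\lambda=\lambda'$. Thus $N=N'$. The point $x_\infty$ is regular, because either $\lambda\ne0$, or $\sigma=0$ and $|x_\infty|=1$. Once again \eqref{eq:w} contradicts Lemma~\ref{lem:liouville}.
\end{proof}

We pass from minimizers to stationary varifolds by the sliding argument of \cite{NS}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $\lambda>0$ so small that $S_{\pm\lambda}\cap B_1$ are the solutions for constants $c_-<0<c_+$ with $|c_\pm|<\epsilon_0$. Let $\epsilon=\min|c_\pm|$. Given $g$ and $V$ as in the theorem, set $Z=\overline{\spt V}$.

The leaves $S_\mu$ with $\mu\ge\lambda$ miss $\Sigma_g$. If $Z$ met one of them, then it would touch the last such leaf from one side, inside $B_1$. By the Solomon--White theorem $Z$ would contain a point of that leaf on $\partial B_1$, which is impossible.

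For $t\in[0,1]$ let $U_t,M_t$ be the solution for $g_t=(1-t)g+tc_+$. It is unique by Proposition~\ref{prop:unique}, so by Lemma~\ref{lem:basic} it is continuous and increasing in $t$. We have shown that $\spt V\subset U_1$. Let $t_*$ be the infimum of those $t$ for which $\spt V\subset U_t$.

If $t_*>0$, then $Z$ misses $\Sigma_{g_{t_*}}$, so $\spt V$ touches $M_{t_*}$ from one side. By Ilmanen's theorem some contact point is a regular point of $M_{t_*}$. The Solomon--White theorem and Lemma~\ref{lem:basic}(1) then give $M_{t_*}\subset Z$. Hence $\Sigma_{g_{t_*}}\subset Z$, a contradiction.

So $Z\subset\overline{U_0}$. The same argument on the other side gives $Z\cap U_0=\emptyset$. Thus $\spt V$ lies in the solution for $g$, and the constancy theorem completes the proof.
\end{proof}

\section{Construction of the cone}\label{sec:cone}

Let $m=n-3$ and $\varepsilon=1/m$. We write points of $\R^{n+1}$ as $(x_0,x,y)\in\R\times\R^2\times\R^{m+1}$, and let $G=O(1)\times O(2)\times O(m+1)$.

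\subsection{The profile equation}
The quotient of $S^n$ by $O(2)\times O(m+1)$ is a lune in $S^2$. On its interior we use the coordinates
\[ X=(u,z)=\frac{\sqrt m}{|y|}\,(|x|,x_0)\in(0,\infty)\times\R. \]
In these coordinates $m\,g_{S^2}$ converges locally smoothly to $du^2+dz^2$ as $m\to\infty$.

Consider a curve parametrized by Euclidean arclength $\xi$, with tangent $(\cos\theta,\sin\theta)$ and normal $\eta=(-\sin\theta,\cos\theta)$. Set $R^2=1+\varepsilon|X|^2$ and $W^2=1+\varepsilon(X\cdot\eta)^2$. In the coordinates $(|x|,x_0,|y|)$ on $S^2$, the curve is $(\sqrt\varepsilon X,1)/R$, and its unit normal is $(\eta,-\sqrt\varepsilon X\cdot\eta)/W$. So the corresponding hypersurface of $S^n$ has principal curvatures
\begin{equation}\label{eq:curv}
-\sqrt m\,\frac{R^3}{W^3}\theta',\qquad -\sqrt m\,\frac{R\sin\theta}{Wu},\qquad -\frac{R\,X\cdot\eta}{\sqrt m\,W}\quad(m\text{ times}).
\end{equation}
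It is minimal exactly when
\begin{equation}\label{eq:ode}
\theta'=\beta\left[\Big(u-\frac1u\Big)\sin\theta-z\cos\theta\right],\qquad \beta=\frac{W^2}{R^2}\in(0,1].
\end{equation}
Equivalently, the curve is a geodesic of $\hat g=|x|^2|y|^{2m}g_{S^2}$, see Hsiang--Lawson~\cite{HL}. For $\varepsilon=0$, \eqref{eq:ode} is the equation of rotationally symmetric self-shrinkers in $\R^3$, studied by Angenent~\cite{An} and Kleene--M\o ller~\cite{KM}. We use a version of Angenent's shooting method.

The axis $z=0$ and the line $u=1$ are solutions. In particular every other solution meets the axis transversally. For $0<a\le1$, let $\Gamma_a$ be the solution starting at $(a,0)$ with $\theta(0)=\pi/2$. We call $a<1$ \emph{good} if for some $\ell>0$ we have
\[ z>0\text{ on }(0,\ell),\qquad z(\ell)=0,\qquad |\theta|<\pi/2\text{ on }(0,\ell]. \]
For good $a$, the curve $\Gamma_a$ returns to the axis at an angle which is not a right angle. Since $\theta'(0)<0$, the good values form an open set.

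\begin{prop}\label{prop:shoot}
There is a $\Lambda$ such that for all large $m$ we can find $a_*\in[\Lambda^{-1},1)$ with the following properties.
\begin{enumerate}
\item Every $a\in(0,a_*)$ is good.
\item $\Gamma_{a_*}$ first returns to the axis after a length $\ell\le\Lambda$. On $[0,\ell]$ the angle $\theta$ decreases from $\pi/2$ to $-\pi/2$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: if $a$ is good, then $\theta'<0$ on $[0,\ell]$.} At a zero of $\theta$ in $(0,\ell)$ we have $\theta'=-\beta z<0$. So $\theta$ has exactly one zero $\xi_1$ there. The bracket $F$ in \eqref{eq:ode} satisfies
\[ F'=u^{-2}\sin\theta\cos\theta+cF,\qquad c=\beta\big[(u-u^{-1})\cos\theta+z\sin\theta\big]. \]
Hence $Fe^{-\int c}$ is largest at $\xi_1$, where it is negative.

\emph{Step 2: there is an $a_0>0$ such that for large $m$ every $a\le a_0$ is good.} Otherwise we have values $a_i\to0$ which are not good, with $\varepsilon_i\to0$. We follow $\Gamma_{a_i}$ as a graph $z=f_i(u)$, along which $\frac{d}{du}\sin\theta=\theta'$.

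While $\theta>0$, $u\le1/2$ and $z\le1$, we have $\beta\ge1/2$, and so $\frac d{du}\sin\theta\le-\frac3{8u}\sin\theta$. This gives $\sin\theta\le(a_i/u)^{3/8}$, and after integrating, $z=O(a_i^{3/8})$. Once $\theta$ is negative it remains so as long as $z>0$, and then $\frac d{du}\sin\theta\ge-z$ for $u\le1/2$. Since $a_i$ is not good, it follows that the curve reaches $u=1/2$ with $z>0$, and that $z,\theta\to0$ there.

By continuous dependence, $f_i\to0$ in $C^1$ on each compact subinterval of $(0,\infty)$. For large $i$ we have $f_i>0$ on such an interval, again because $a_i$ is not good. These functions satisfy
\[ f''=\beta(1+f'^2)\big[(u-u^{-1})f'-f\big]. \]
By the Harnack inequality, a subsequence of $f_i/f_i(1)$ converges to a positive solution of $(pw')'=-pw$ on $(0,\infty)$, where $p=ue^{-u^2/2}$. The variable $\int du/p$ ranges over all of $\R$, and $w$ is a positive, strictly concave function of it. This is impossible.

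\emph{Step 3: for large $m$, the lengths $\ell$ for good $a\in[a_0,1)$ are bounded independently of $a$ and $m$.} Otherwise we have $\varepsilon_i\to0$ and good $a_i\to a_\infty\in[a_0,1]$ with $\ell_i\to\infty$. By Step 1 the region $D_i$ between $\Gamma_{a_i}$ and the axis is convex. It is a geodesic bigon for $\hat g$, whose curvature form is
\[ \big(2+m+|x|^{-2}+m|y|^{-2}\big)\,dA_{S^2}\ \ge\ m\,dA_{S^2}=R^{-3}\,du\,dz. \]
The Gauss--Bonnet theorem gives $\int_{D_i}R^{-3}\,du\,dz\le2\pi$. So a subsequence of the $D_i$ converges locally to an unbounded convex subset of the first quadrant with finite area, that is, to a ray. This ray contains the limit of the curves $\Gamma_{a_i}$. It is therefore vertical, and $a_\infty=1$.

Over any compact interval of heights $z\in(0,\infty)$, for large $i$ the two sides of $D_i$ are graphs $u=k_i^\pm(z)$, with $k_i^-<k_i^+$. By convexity they converge to $1$ in $C^1$. Both solve
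\[ k''=\beta(1+k'^2)\big(zk'-k+k^{-1}\big). \]
We normalize $k_i^+-k_i^-$ to equal $1$ at $z=1$ and pass to a limit. This gives a positive concave function $w$ on $(0,\infty)$ with $w''=zw'-2w$. Positivity and concavity imply $0\le zw'\le w$. Hence $w''\le-w\le-1$ for $z\ge1$, a contradiction.

\emph{Step 4.} Let $a_*\in[a_0,1]$ be the largest number such that all $a\in(0,a_*)$ are good, and let $a\nearrow a_*$. The lengths are bounded above by Step 3. They are also bounded below, since $\theta'$ is bounded and $\theta$ drops by more than $\pi/2$. So $\Gamma_{a_*}$ has an initial arc $[0,\ell]$ on which $z\ge0$ and $\theta$ is nonincreasing, with $z(\ell)=0$ and $\theta(\ell)\ge-\pi/2$. In particular $a_*\ne1$, and by transversality $z>0$ on $(0,\ell)$. If $\theta(\ell)>-\pi/2$, then $a_*$ is good, which contradicts openness.
\end{proof}

The arc $\Gamma_{a_*}$ and its reflection in the axis form a smooth closed convex curve. Let $\Sigma\cong S^1\times S^1\times S^m$ be the corresponding embedded minimal hypersurface of $S^n$, and let $\C$ be the cone over it. Let $E$ be the open cone corresponding to the inside of the curve, so that $\nu$ corresponds to $\eta$.

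As $m\to\infty$ these curves stay in a compact subset of $\{u>0\}$, and subsequences converge smoothly to closed convex curves. Together with \eqref{eq:curv}, this gives constants $C,c>0$ independent of $n$ such that
\begin{equation}\label{eq:bounds}
|A_\Sigma|^2\le Cn,\qquad \text{the normal injectivity radius of }\Sigma\text{ is at least }c/\sqrt n.
\end{equation}

\subsection{Minimality}
The following is a simple case of Lawlor's method~\cite{La}.

\begin{prop}\label{prop:min}
For large $n$, the cone $\C$ is strictly stable and strictly minimizing.
\end{prop}
\begin{proof}
Strict stability follows from $\mu_1\ge-Cn>-\kappa^2$.

Let $\varphi$ be the signed spherical distance to $\Sigma$, and let $\mathcal W$ be the closed cone $\{|\varphi|\le\sqrt8/n\}$. By \eqref{eq:bounds}, the points of $\mathcal W\setminus\{0\}$ have normal coordinates $(r,\varphi,\omega)$ with $\omega\in\Sigma$. The volume element of the parallel hypersurfaces is $J=\prod_j(\cos\varphi+k_j\sin\varphi)$ times that of $\Sigma$, where the $k_j$ are the principal curvatures. Since $\sum k_j=0$ and $\sum k_j^2\le Cn$, we have $J^2\ge1-C'n\varphi^2$ on $\mathcal W$.

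Let $H=1-n^2\varphi^2/8$ on $\mathcal W$, and $H=0$ elsewhere. The form $n^{-1}r^nH\,\mathrm{vol}_\Sigma$ is Lipschitz on $\R^{n+1}$. Its exterior derivative $\zeta$ restricts to the volume form of $\C$, and on $\mathcal W$ it satisfies
\[ |\zeta|^2=\frac{H^2+n^{-2}H_\varphi^2}{J^2}\le\frac{1-n^2\varphi^2/16}{1-C'n\varphi^2}\le1 \]
for large $n$. We mollify $\zeta$ and apply Stokes' theorem. For every compactly supported integral current $T$ with $\partial T=\partial[\C_1]$, this gives $\mathbf M(\C_1)\le\|T\|(\mathcal W)$. So
\begin{equation}\label{eq:strict}
\mathbf M(T)\ge\mathbf M(\C_1)+\|T\|(\R^{n+1}\setminus\mathcal W),
\end{equation}
and $\C$ is minimizing.

Suppose that $\spt T$ misses $B_\rho$. Then $T-[\C_1]$ is the boundary of a compactly supported, integer valued $BV$ function $f$. In $B_\rho$ this function is constant on each side of $\C$, and the two constants differ, so one of them is nonzero. Let $\mathcal K$ be the nonempty open cone formed by the points on that side which are outside $\mathcal W$. Integrating along rays gives
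\[ \|T\|(\mathcal K)=|Df|(\mathcal K)\ge\rho^n\,\mathcal H^n(\mathcal K\cap\partial B_1). \]
By \eqref{eq:strict}, $\C$ is strictly minimizing.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}

Fix a large $n$ and the cone $\C$ of Section~\ref{sec:cone}. We identify $\Sigma/G$ with the parameter interval $[0,\ell]$ of $\Gamma_{a_*}$, so that $\xi=0$ is the inner rim of $\Sigma$ and $\xi=\ell$ is the outer rim.

\subsection{The boundary values}
On $G$-invariant functions, $-(\Delta_\Sigma+|A_\Sigma|^2)$ is a regular Sturm--Liouville operator on $[0,\ell]$ with Neumann conditions. Let $\hat\mu_1<\hat\mu_2$ be its first two eigenvalues, with eigenfunctions $\phi_1,\phi_2$. These are analytic on $\Sigma$. We choose signs so that $\phi_1>0$ and $\phi_2(0)>0$.

\begin{lemma}\label{lem:phi}
We have $(\phi_2/\phi_1)'<0$ on $(0,\ell)$. Moreover $\mathcal H^{n-1}(\Sigma_g)<\mathcal H^{n-1}(\Sigma)$ for all small nonzero $g$ in the span of $\phi_1,\phi_2$.
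\end{lemma}
\begin{proof}
The Wronskian identity has the form
\[ \big(p_1\,\phi_1^2(\phi_2/\phi_1)'\big)'=-(\hat\mu_2-\hat\mu_1)\,p_2\,\phi_1\phi_2,\qquad p_1,p_2>0. \]
The expression in parentheses on the left vanishes at both endpoints, and $\phi_2$ changes sign exactly once, from positive to negative. This proves the first claim.

For the second, consider the invariant function $\alpha=\nu\cdot x/|x|=-\sin\theta/W$, which changes sign. The components $\alpha x_j/|x|$ of $\nu$ are annihilated by $\Delta_\Sigma+|A_\Sigma|^2$. It follows that
\[ (\Delta_\Sigma+|A_\Sigma|^2)\alpha=|x|^{-2}\alpha. \]
So the form $\int|\nabla g|^2-|A_\Sigma|^2g^2$ is negative definite on the span of the positive and negative parts of $\alpha$, and hence $\hat\mu_2<0$. The second variation of area in $S^n$ is this form minus $(n-1)\int g^2$. It is therefore negative definite on the span of $\phi_1,\phi_2$.
\end{proof}

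\subsection{Invariant minimizers}
Fix a unit vector $e\in\R^{m+1}$, and define the ray and the connected set
\[ P=\{(0,0,re):r>0\},\qquad Y=\{(0,x,y):y\ne0,\ \sqrt m\,|x|\le a_*|y|\}. \]
The ray $P$ is disjoint from $\overline E$. The set $Y$ contains both $P$ and the cone over the inner rim, with the origin removed.

\begin{lemma}\label{lem:inv}
Let $N$ be the minimizing boundary of a $G$-invariant open set, in $B_1$ or in $\R^{n+1}$.
\begin{enumerate}
\item $N$ is regular wherever $y\neq0$.
\item $N$ is orthogonal to $P$ at any point where they meet.
\item If $N$ is a cone which does not contain $\C$, then $N\cap Y=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
The singular set is $G$-invariant and has dimension at most $n-7$, while orbits with $y\ne0$ have dimension at least $n-3$. This proves (1).

At a regular point, the outward normal is fixed by the stabilizer of that point. On $P$ the only fixed vectors are tangent to $P$, which gives (2).

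Now let $N$ be a cone. If it met $P$ then it would contain $P$, contradicting (2). In $\{u>0\}$ its profile is a union of complete solutions of \eqref{eq:ode}. The stabilizer of a point with $x_0=0$ contains the reflection in $x_0$, so the profile can only meet the axis $z=0$ at right angles. Thus if $N$ meets $Y$, the profile contains $\Gamma_a$ for some $a\in(0,a_*]$. If $a<a_*$, then $a$ is good, so $\Gamma_a$ returns to the axis at an angle that is not allowed. If $a=a_*$, then $\C\subset N$.
\end{proof}

\subsection{The leaf through the origin}
Fix $K>\max|\phi_2|/\phi_1$ and a small $s>0$. For $|t|\le Ks$ set $g_t=s\phi_2+t\phi_1$, so that $g_{-Ks}<0<g_{Ks}$. It is enough to prove the second statement of Theorem~\ref{thm:B}.

Suppose that it fails. Then there are $h_j\to0$ in $C^{0,1}$, possibly all zero, such that $g_t+h_j$ has a unique solution $U^j_t$ for every $|t|\le Ks$. By Lemma~\ref{lem:basic}(3) the volume $|U_t^j|$ is continuous in $t$. Along a subsequence, the $U^j_{\pm Ks}$ converge to solutions for $g_{\pm Ks}$, with volumes $v_-<v_+$. The intermediate value theorem and Lemma~\ref{lem:basic}(3) show that every $v\in[v_-,v_+]$ is the volume of a solution $U_v$ for one of the $g_t$. We write $M_v=\partial U_v\cap B_1$.

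By Lemma~\ref{lem:basic}(2), the solutions for all the $g_t$ are nested and have disjoint boundaries in $B_1$. So $U_v$ is determined by its volume. It follows that $U_v$ is $G$-invariant, and that it depends continuously on $v$. Hence the $M_v$ fill the region between $M_{v_-}$ and $M_{v_+}$. Define $\tau:B_1\to[v_-,v_+]$ by setting $\tau=v$ on $M_v$, $\tau=v_-$ on $U_{v_-}$, and $\tau=v_+$ outside $U_{v_+}$. This is a continuous $G$-invariant function, and $U_v=\{\tau<v\}$ for $v>v_-$.

Comparing with the solution $E\cap B_1$ for $g=0$, we have $v_-<\tau<v_+$ on $\C_1$, and $\tau>v_-$ on $P\cap B_1$. Let $v_0=\tau(0)$. Write $U=U_{v_0}$ and $M=M_{v_0}$, and let $g=g_t$ be the boundary value of this solution. Thus $0\in M$.

\begin{lemma}\label{lem:axis}
We have $U\cap P=\emptyset$.
\end{lemma}
\begin{proof}
Along $P\cap B_1$, the function $\tau$ tends to $v_0$ at the origin. It exceeds $v_0$ near the other endpoint, which does not belong to $\overline U$. If $\tau<v_0$ somewhere on $P\cap B_1$, then $\tau$ attains a minimum $v\in(v_-,v_0)$ there. By Lemma~\ref{lem:inv}(2), $P$ crosses $M_v$ transversally at the minimum point. So $P$ enters $U_v=\{\tau<v\}$, a contradiction.
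\end{proof}

We identify $(\C_1\setminus\{0\})/G$ with $D=(0,1)\times[0,\ell]$, using the coordinates $(r,\xi)$. Consider its relatively open subsets
\[ D^-=\{\tau<v_0\},\qquad D^+=\{\tau>v_0\}. \]
These are the parts of the cone that lie inside and outside of $M$.

\begin{lemma}\label{lem:origin}
The set $D^+$ meets the side $\xi=0$, and $D^-$ contains points with arbitrarily small $r$.
\end{lemma}
\begin{proof}
Let $r_k^{-1}U\to E'$ with $r_k\to0$, so that $\C'=\partial E'$ is a tangent cone of $M$ at the origin. The open set $E'$ is $G$-invariant. By monotonicity, comparison with the cone over $\Sigma_g$, and Lemma~\ref{lem:phi},
\[ \mathcal H^n(\C'\cap B_1)\le\mathcal H^n(M)\le\tfrac1n\mathcal H^{n-1}(\Sigma_g)<\mathcal H^n(\C_1). \]
So $\C'$ does not contain $\C$, and Lemma~\ref{lem:inv}(3) gives $\C'\cap Y=\emptyset$. By Lemma~\ref{lem:axis}, $P$ misses $E'$. Since $Y$ is connected and contains $P$, it misses $\overline{E'}$. In particular if $q$ is a point of the inner rim, then $r_kq\notin\overline U$ for large $k$. This is the first claim.

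The cones $\C$ and $\C'$ meet at the origin, so by Ilmanen's theorem they also meet elsewhere. By Lemma~\ref{lem:inv}(1), both are regular at every such point. If $\C\cap E'$ were empty, the strong maximum principle would give $\C\subset\C'$. So there is a point $q\in\C\cap E'$, and $r_kq\in U$ for large $k$.
\end{proof}

\begin{lemma}\label{lem:connected}
The sets $D^+$ and $D^-$ are connected. For $r$ close to $1$ we have $(r,0)\in D^-$ and $(r,\ell)\in D^+$.
\end{lemma}
\begin{proof}
The function $g$ is not identically zero, and $M$ meets $\C_1$ at the origin. By Lemma~\ref{lem:basic}(2), $g$ takes both signs. By Lemma~\ref{lem:phi} there is then a $\xi_0\in(0,\ell)$ such that $g>0$ on $[0,\xi_0)$, $g<0$ on $(\xi_0,\ell]$, and $g'(\xi_0)<0$.

As $s\to0$, the $g_t$ tend to zero smoothly and their solutions converge to $\C_1$. So for small $s$, Allard's interior and boundary regularity theorems \cite{Al72,Al75} show that in $\{r\ge1/2\}$, $\overline M$ is the spherical graph over $\C$ of a $C^1$ function $f(r,\xi)$, with $f(1,\cdot)=g$. In this region $D^-=\{f>0\}$ and $D^+=\{f<0\}$. This gives the second claim. By the implicit function theorem, the zero set of $f$ in a thin collar $\{1-\delta_0<r<1\}$ is a single arc crossing the collar. So each of $D^\pm$ meets the collar in a connected set.

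It remains to show that every component of $D^\pm$ meets the collar. Suppose that some component of $D^-$ does not, and let $O\subset\C$ be its preimage. Then $\overline O$ is a compact subset of $B_1$. We have $\tau=v_0$ on $\overline O\setminus O$, which may include the origin. So $\tau|_{\overline O}$ attains a minimum $v\in(v_-,v_0)$, on a compact set $Z\subset O$.

At each point of $Z$ the leaf $M_v$ is regular by Lemma~\ref{lem:inv}(1), and $\C$ touches it from one side. By the strong maximum principle, $Z$ is open in $\C\setminus\{0\}$. This is impossible, since $\C\setminus\{0\}$ is connected and noncompact. For $D^+$ we argue in the same way with the maximum of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The cone is strictly stable and strictly minimizing by Proposition~\ref{prop:min}. If the non-uniqueness statement fails, then Lemmas~\ref{lem:origin} and \ref{lem:connected} provide a path in $D^+$ from the side $\xi=0$ to the side $\xi=\ell$. This path is a compact subset of the rectangle $D$, and it separates the points with $r$ near $0$ from those with $r$ near $1$. By the same two lemmas, $D^-$ is connected and contains points of both kinds. So $D^-$ meets the path, which contradicts $D^+\cap D^-=\emptyset$.
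\end{proof}

\end{document}
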